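\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathsf{PP}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\APP}{\mathsf{APP}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\YQPstar}{\mathsf{YQP}^*}
\newcommand{\BQPqpoly}{\mathsf{BQP/qpoly}}
\newcommand{\badv}{b_{\mathrm{adv}}}
\newcommand{\bout}{b_{\mathrm{out}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\maj}{maj}

\title{A Short Proof that Quantum Advice is Unlikely to Solve $\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yirka's theorem, first claimed by Aaronson, that $\PP\subseteq\BQPqpoly$ implies $\CH=\QMA=\YQPstar$. The proof uses neither the Aaronson--Drucker characterization of quantum advice nor Marriott--Watrous amplification. Its only outside ingredients are the sum-check protocol and the basic properties of $\GapP$. A cut-and-choose test puts $\PP$ in $\YQPstar$ under the hypothesis, and one estimate on a trace shows that $\YQPstar$ is $\PP$-low and contained in $\APP$.
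\end{abstract}

\section{Introduction}

Could a well-chosen quantum state, one for each input length, make counting easy? Since Karp and Lipton \cite{KL80}, the usual evidence against such a possibility has been that it would collapse a hierarchy of uniform classes. For $\PP$, the natural one is the Counting Hierarchy $\CH$, the union of the classes $\mathsf{C}_1\mathsf{P}=\PP$ and $\mathsf{C}_{i+1}\mathsf{P}=\PP^{\mathsf{C}_i\mathsf{P}}$.

Aaronson \cite{Aar06} claimed that $\PP\subseteq\BQPqpoly$ implies $\CH=\QMA$. He deduced a fixed-polynomial lower bound for $\PP$ against quantum circuits with quantum advice, extending Vinodchandran's classical bound \cite{Vin05}. He later reported that the argument covers only classical advice \cite{Aar17}. It writes the advice into an oracle query, and a query is a classical string.

Yirka \cite{Yir25} proved the claim, and strengthened its conclusion to $\CH=\QMA=\YQPstar$. In the class $\YQPstar$ (Definition~\ref{def:yqp}), a verifier tests an untrusted state before looking at the input, and then decides the input using what remains of the state. Yirka's proof has two halves. The first shows that $\YQPstar$ is \emph{$\PP$-low}, meaning $\PP^{\YQPstar}=\PP$. It extends the in-place amplification of Marriott and Watrous \cite{MW05} to track the state left behind, deduces $\YQPstar\subseteq\APP$, and applies the theorems of Li \cite{Li93} and Fenner \cite{Fen03} on $\APP$. The second shows that the hypothesis puts $\PP$ in $\YQPstar$. It combines the interactive proof and the random self-reducibility of the permanent with the theorem $\BQPqpoly=\YQPstar/\mathsf{poly}$ of Aaronson and Drucker \cite{AD14}. That theorem rests in turn on a real-valued majority-certificates lemma and on the learnability of quantum states.

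More recently, Miloschewsky, Podder, and Rudolph \cite{MPR26} gave another proof of the first half, which extends to promise problems. They replace $\APP$ by a class defined through input-independent postselection, and they retain Yirka's version of in-place amplification.

In this note, we keep Yirka's division into two halves and give an elementary proof of each. For lowness, let $M_0$ and $M_1$ be the measurement operators for passing the test and answering $0$ or $1$. Their sum does not depend on the input. We expand $\Tr\,(M_0+M_1)^k$ into $2^k$ terms and let each term vote for the majority of its subscripts. The operator for the wrong answer has small norm, so the wrong votes have negligible weight. This one estimate replaces both the amplification of the verifier and the error reduction for $\APP$.

For the second half, we observe that the Aaronson--Drucker theorem is unnecessary. If untrusted advice plays the prover in the sum-check protocol \cite{LFKN92}, it will almost never give a wrong answer, so the only remaining danger is that it gives none. We therefore ask for many copies, try almost all of them on random questions, and use the rest on a random self-reduction of the input. A copy in use receives the same distribution of questions as a copy under test. Soundness follows from a union bound, even for entangled copies.

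The tools behind these steps are old. Traces of powers of a verifier's operator come from the proof of $\QMA\subseteq\PP$ by Kitaev and Watrous, as strengthened by Vyalyi \cite{Vya03}. Our removal of oracle queries follows Li \cite{Li93} (see also \cite{FR99}). Using advice as the prover goes back to \cite{LFKN92} and appears in \cite{Aar06,Yir25}. The random self-reduction is that of Beaver and Feigenbaum \cite{BF90} and Lipton \cite{Lip91}, applied to counting classes in \cite{FF93}, and we use its finite-difference form \cite{GLRSW91}. Cut-and-choose is standard in classical and quantum cryptography (see, e.g., \cite{KMW17}). Our contribution is the majority expansion of the trace and the direct test of the advice. Together they recover the collapse, the containment $\YQPstar\subseteq\APP$, and the lowness theorem of \cite{Yir25}.

\section{Preliminaries}

This section fixes the definitions and records the standard facts we use; see \cite{AB09,Wat08} for background. All decision classes are classes of languages. We write $L(x)\in\{0,1\}$ for membership in $L$, $[E]$ for the indicator of a statement $E$, and $\|\cdot\|$ for the operator norm. Circuits use the universal set of Hadamard, Toffoli, and NOT gates, with measurements deferred to the end.\footnote{Theorem~\ref{thm:main} does not depend on this choice. The classes $\BQPqpoly$ and $\QMA$ are the same for all the usual universal gate sets, $\YQPstar\subseteq\QMA$ holds for each of them, and the protocol of Lemma~\ref{lem:test} has enough slack to be compiled into any of them.}

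\paragraph{Trusted and untrusted advice}
A language $L$ is in $\BQPqpoly$ if some polynomial-time quantum algorithm, given $x$ and a polynomial-size state depending only on $|x|$, outputs $L(x)$ with probability at least $2/3$. Nothing is required of the algorithm on other states. The following class, from \cite{AD14}, requires the algorithm to test its state.

\begin{definition}\label{def:yqp}
Consider a polynomial-time uniform family of circuits acting on an input $x\in\{0,1\}^n$, a state $\rho$ of $m=\mathrm{poly}(n)$ qubits, and ancillas set to zero. A first stage $A_n$ produces a measured bit $\badv$. A second stage $B_n$ continues on the same registers and produces a measured bit $\bout$. A language $L$ is in $\YQPstar$ if there is such a family with the following properties for every $n$.
\begin{enumerate}
\item[(Y1)] For each $\rho$, the probability that $\badv=1$ does not depend on $x$.
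\item[(Y2)] For some $\rho$, this probability is at least $9/10$.
\item[(Y3)] For all $x$ and $\rho$, if $\Pr[\badv=1]\ge 1/10$, then $\Pr[\bout=L(x)\mid\badv=1]\ge 9/10$.
\end{enumerate}
\end{definition}

In the protocol we construct, (Y1) holds in the strongest sense: $A_n$ never touches $x$.

\paragraph{$\GapP$ and traces}
A $\GapP$ function is a difference of two $\#\mathsf{P}$ functions. A language is in $\PP$ exactly when it has the form $\{x: f(x)>0\}$ with $f\in\GapP$. The class $\GapP$ contains the polynomial-time integer functions. It is closed under subtraction, polynomial-time substitution of arguments, uniform sums of exponentially many terms, and uniform products of polynomially many factors \cite{FFK94}.

Take a uniform circuit family with a classical input $x$ and a quantum input $\rho$, and let $h=h(n)$ be its number of Hadamard gates. Each measurement outcome has probability $\Tr(P\rho)$ for an operator $0\preceq P\preceq I$, which we call its \emph{measurement operator}. Thus $\|P\|$ is the largest probability of that outcome over all $\rho$.

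\begin{lemma}[cf.\ \cite{FR99,Vya03}]\label{lem:gap}
If $P_1,\dots,P_k$ are the measurement operators of a list of outcomes on input $x$, then $2^{hk}\Tr(P_1\cdots P_k)$ is a $\GapP$ function of $x$ and the list.
\end{lemma}

\begin{proof}
Each $P_i$ is the block of $U^\dagger\Pi_iU$ selected by $x$ and the zero ancillas, where $U$ is the circuit and $\Pi_i$ projects onto the outcome. Scaling every Hadamard gate by $\sqrt2$ makes all gate entries integers and scales $P_i$ by $2^h$. Writing out the matrix products and the trace then gives an exponential sum of products of polynomially many such entries.
\end{proof}

\paragraph{Sum-check}
We use the protocol of Lund, Fortnow, Karloff, and Nisan in the following form.

\begin{theorem}[\cite{LFKN92}; see {\cite[Sections 8.3--8.4]{AB09}}]\label{thm:lfkn}
For every $g\in\GapP$ there is a classical interactive protocol whose probabilistic polynomial-time verifier, on input $(z,1^r)$, outputs an integer or the symbol $\bot$, such that:
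\begin{itemize}
\item with the honest prover, which runs in polynomial time with an oracle for a language in $\PP$, the output is $g(z)$ with probability at least $1-2^{-r}$;
\item with any prover, the output lies outside $\{g(z),\bot\}$ with probability at most $2^{-r}$.
\end{itemize}
\end{theorem}

This is the usual protocol for $\#\mathrm{SAT}$, run on two counts whose difference is $g(z)$. The honest prover computes partial sums of an arithmetized formula, which it can do in $\mathsf{FP}^{\#\mathsf{P}}=\mathsf{FP}^{\PP}$.

\section{Results}

We begin with the unconditional half. We would like to run a $\YQPstar$ verifier $k$ times on one state and take a majority vote, but each run disturbs the state. Instead we multiply the measurement operators as if they were probabilities. The traces of these products may be negative, which is no obstacle for $\GapP$.

\begin{lemma}\label{lem:trace}
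For every $L\in\YQPstar$ there are $F,D\in\GapP$, with $D>0$, such that for all $x\in\{0,1\}^n$, $b\in\{0,1\}$, and $r\ge1$,
\[
\left|\frac{F(x,b,1^r)}{D(1^n,1^r)}-[\,b=L(x)\,]\right|\le 2^{-r}.
\]
\end{lemma}

\begin{proof}
Let $M_{x,b}$ be the measurement operator of the outcome $\badv=1$, $\bout=b$. By (Y1), the sum $M=M_{x,0}+M_{x,1}$ depends only on $n$. Writing $e=1-L(x)$ for the wrong answer, we have
\begin{equation}\label{eq:norms}
\|M\|\ge 9/10 \qquad\text{and}\qquad \|M_{x,e}\|\le 1/10 .
\end{equation}
The first bound is (Y2). The second holds because every state either passes the test with probability below $1/10$ or is covered by (Y3).

Set $k=2(m+r)+1$ and define
\[
D(1^n,1^r)=2^{hk}\Tr(M^k),\qquad
F(x,b,1^r)=2^{hk}\sum_{\substack{w\in\{0,1\}^k\\ \maj(w)=b}}\Tr(M_{x,w_1}\cdots M_{x,w_k}).
\]
Both are in $\GapP$ by Lemma~\ref{lem:gap}. Since $M\succeq0$, we have $\Tr(M^k)\ge(9/10)^k$. If $\maj(w)=e$, then more than half of the factors $M_{x,w_i}$ have norm at most $1/10$ and the others have norm at most $1$. The trace of their product is therefore at most $2^m10^{-k/2}$ in absolute value. Hence
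\[
\frac{|F(x,e,1^r)|}{D(1^n,1^r)}
\le\frac{2^k\cdot2^m\,10^{-k/2}}{(9/10)^k}
=2^m\left(\frac{40}{81}\right)^{k/2}\le 2^{m-k/2}\le2^{-r}.
\]
This is the claim for $b=e$. Expanding $M^k$ gives $F(x,0,1^r)+F(x,1,1^r)=D(1^n,1^r)$, so the claim for $b=L(x)$ follows.
\end{proof}

Because $D$ depends on $x$ only through its length, all the queries of an oracle machine can be put over a common denominator.

\begin{corollary}\label{cor:low}
$\PP^{\YQPstar}=\PP$.
\end{corollary}

\begin{proof}
Let $L\in\YQPstar$ and consider a $\PP^L$ machine on input $u$. We may assume that, whatever answers it receives, it tosses exactly $t=\mathrm{poly}(|u|)$ coins and makes exactly $t$ queries, each of length at most $t$. Given coins $y\in\{0,1\}^t$ and answers $a\in\{0,1\}^t$, its queries $x_1,\dots,x_t$ and its verdict $s\in\{+1,-1\}$ are computable from $(u,y,a)$ in polynomial time. For each $y$, exactly one $a$ answers every query correctly. So $u$ is accepted exactly when the integer
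\[
\Delta=\sum_{y,a}s\prod_{i=1}^t[\,a_i=L(x_i)\,]
\]
is positive.

Put $r=3t+2$, and obtain $\Delta'$ by replacing each indicator with $F(x_i,a_i,1^r)/D(1^{|x_i|},1^r)$. Each of the $4^t$ products changes by at most $(1+2^{-r})^t-1\le2^{t-r}$, so $|\Delta'-\Delta|\le1/4$. Thus $u$ is accepted exactly when
\[
Q^t\,(2\Delta'-1)>0,\qquad\text{where } Q=\prod_{n=0}^{t}D(1^n,1^r).
\]
Each of the $t$ denominators in a product cancels against a factor of one copy of $Q$. The left side is therefore a $\GapP$ function of $u$.
\end{proof}

Although we do not need it, Lemma~\ref{lem:trace} also gives $\YQPstar\subseteq\APP$. Take $r=2$. The ratio of the $\GapP$ functions $4F(x,1,1^2)+D(1^n,1^2)$ and $6D(1^n,1^2)$ lies in $[2/3,1]$ when $x\in L$ and in $[0,1/3]$ otherwise. Such a ratio, with a positive denominator depending only on $n$, is what the definition of $\APP$ in \cite{Fen03,Yir25} asks for.

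We turn to the conditional half.

\begin{lemma}\label{lem:test}
If $\PP\subseteq\BQPqpoly$, then $\PP\subseteq\YQPstar$.
\end{lemma}

\begin{proof}
Let $L=\{x:f(x)>0\}$, where $f\in\GapP$ and $|f(x)|<2^{p(|x|)}$ for a polynomial $p$. Fix the input length $n$, and set
\[
d=n+1,\qquad N=2^{p(n)+1}\,d!+1,\qquad T=400d,\qquad \varepsilon=\frac1{20dT}.
\]

\paragraph{Random questions}
The multilinear extension of $f$,
\[
g(z)=\sum_{y\in\{0,1\}^n}f(y)\prod_{\ell=1}^n\bigl(y_\ell z_\ell+(1-y_\ell)(1-z_\ell)\bigr),
\]
is a $\GapP$ function of $z\in\mathbb{Z}^n$. It is also an integer polynomial of degree less than $d$ that agrees with $f$ on $\{0,1\}^n$. Its $d$th finite difference along any line vanishes. So for every $v$ in $Z=\{0,\dots,N-1\}^n$,
\begin{equation}\label{eq:rsr}
f(x)\equiv\sum_{j=1}^d(-1)^{j+1}\binom dj\,g(z^{(j)})\pmod N,
\qquad\text{where } z^{(j)}=(x+jv)\bmod N .
\end{equation}
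This residue determines $f(x)$, as $|f(x)|<N/2$. Each $j\in\{1,\dots,d\}$ is coprime to $N$, so if $v$ is uniform in $Z$, then each $z^{(j)}$ on its own is uniform in $Z$.

\paragraph{Checked answers}
There are a polynomial-time quantum procedure $V(z)$, acting on one register of polynomially many qubits, and a state $\sigma_n$, such that for all $z\in Z$:
\begin{enumerate}
\item[(V1)] on $\sigma_n$, the procedure returns $g(z)$ with probability at least $1-\varepsilon$;
\item[(V2)] on any state, it returns a value outside $\{g(z),\bot\}$ with probability at most $\varepsilon$.
\end{enumerate}
Indeed, let $V$ simulate both parties of Theorem~\ref{thm:lfkn}, with $2^{-r}\le\varepsilon/2$. By hypothesis, the honest prover's oracle has a $\BQPqpoly$ algorithm. We answer each oracle query by a majority of runs of that algorithm, each run taking its advice from an unused part of the register. Let $\sigma_n$ hold enough copies of the true advice, for every possible query length, that all the answers are correct with probability at least $1-\varepsilon/2$. Polynomially many copies suffice, and (V1) follows. For (V2), the simulated prover has access only to $z$, the verifier's messages, and its own qubits. Whatever the register holds, it is thus some randomized prover strategy, and the soundness in Theorem~\ref{thm:lfkn} applies.

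\paragraph{The protocol}
The untrusted state occupies a grid of such registers, with $T$ rows and $d$ columns. Every call to $V$ uses fresh coins and ancillas.
\begin{description}
\item[$A_n$:] Choose a uniformly random row $i$ and set it aside. Run $V$ on every register in the other rows, each time at an independent uniform point of $Z$. Set $\badv=1$ exactly when no call returns $\bot$.
\item[$B_n$:] Choose a uniform $v\in Z$. For $j=1,\dots,d$, run $V(z^{(j)})$ on register $(i,j)$. If any of these calls returns $\bot$, set $\bout=0$. Otherwise, substitute the returned values for the $g(z^{(j)})$ in \eqref{eq:rsr}, reduce the sum modulo $N$ into $(-N/2,N/2)$, and set $\bout=1$ exactly when the result is positive.
\end{description}

\paragraph{Analysis}
The stage $A_n$ does not touch $x$, which gives (Y1). If every register holds $\sigma_n$, then (V1) gives $\Pr[\badv=1]\ge1-dT\varepsilon=19/20$.

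Now fix $x$, an arbitrary state of the grid, and a column $j$. Run both stages, without conditioning on $\badv$, and let $S_j$ be the set of rows whose register in column $j$ returns $\bot$. Whichever row $i$ was chosen, each register of this column is given to $V$ exactly once, and the $T$ points used are independent and uniform in $Z$. Operations on different registers commute, and operations on the other columns do not affect the marginal distribution of this column's outcomes. So $S_j$ is independent of $i$, even if the registers are entangled. It follows that
\[
\Pr[\badv=1\text{ and register }(i,j)\text{ returns }\bot]\le\Pr[S_j=\{i\}]\le\frac1T .
\]
By (V2), applied to its reduced state for each fixed $i$ and $v$, register $(i,j)$ returns a wrong integer with probability at most $\varepsilon$. If all $d$ registers of row $i$ return correct values, then $\bout=L(x)$ by \eqref{eq:rsr}. A union bound over the columns gives
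\[
\Pr[\badv=1\text{ and }\bout\ne L(x)]\le d\left(\frac1T+\varepsilon\right)<\frac1{200}.
\]

Finally, implement the uniform choices with fair coins, to total statistical error at most $1/200$. The honest state still passes with probability above $9/10$, which is (Y2). For every state, the probability of passing and answering wrongly is at most $1/100$. Dividing by $\Pr[\badv=1]\ge1/10$ gives (Y3).
\end{proof}

The two halves now combine to give the collapse.

\begin{theorem}[\cite{Yir25}]\label{thm:main}
If $\PP\subseteq\BQPqpoly$, then $\CH=\PP=\QMA=\YQPstar$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:test} and Corollary~\ref{cor:low} give $\PP^{\PP}\subseteq\PP^{\YQPstar}=\PP$. By induction on the level, $\CH=\PP\subseteq\YQPstar$.

It remains to recall why $\YQPstar\subseteq\QMA\subseteq\PP$. A $\YQPstar$ verifier that accepts when $\badv=\bout=1$ has completeness at least $81/100$, by (Y2) and (Y3), and soundness error at most $1/10$, by \eqref{eq:norms}. This gives the first inclusion. For the second, due to Kitaev and Watrous (see \cite{Vya03}), let $P_x$ be the acceptance operator of a $\QMA$ verifier with an $m$-qubit witness and thresholds $2/3$ and $1/3$. Then $\Tr\bigl((3P_x)^{m+1}\bigr)$ is at least $2^{m+1}$ on YES-instances and at most $2^m$ on NO-instances. By Lemma~\ref{lem:gap}, deciding whether it exceeds $2^m$ is in $\PP$.
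\end{proof}

The unconditional lower bound follows as in \cite{Aar06,Yir25}. This step uses one further result, \cite[Theorem 4]{Aar06}, which the error in that paper does not affect: for each fixed $k$, some language in $\mathsf{P}^{\PP}$ has no quantum circuits of size $n^k$, even with quantum advice.

\begin{theorem}[\cite{Aar06,Yir25}]
For each fixed $k$, some language in $\PP$ has no quantum circuits of size $n^k$, even with quantum advice.
\end{theorem}

\begin{proof}
Suppose every language in $\PP$ had such circuits. A circuit's description can be included in the advice, so $\PP\subseteq\BQPqpoly$. Theorem~\ref{thm:main} then gives $\mathsf{P}^{\PP}\subseteq\CH=\PP$. Thus every language in $\mathsf{P}^{\PP}$ has such circuits too, contradicting the result just quoted.
\end{proof}

\end{document}
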